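\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\coh}{\mathcal{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\title{\large\bf An elementary count of the ground states of the $M_\ell$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huijse and Hagendorf found the number of zero-energy states of the supersymmetric $M_\ell$ chains with periodic and special boundary conditions, together with a \textit{cut (and paste)} isomorphism between chains of $N$ and $N-\ell-2$ sites. We give a short proof of these results that uses only linear algebra and needs no separate analysis of short chains. One sweep along an open chain leaves at most one configuration, and the closed chain splits into $\ell+1$ open chains.
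\end{abstract}

\section{Introduction}

In the $M_\ell$ models of Fendley, Nienhuis and Schoutens \cite{FNS}, spinless fermions move on a chain without ever occupying more than $\ell$ consecutive sites. The models are supersymmetric, so their zero-energy states are counted by the cohomology of a supercharge. This cohomology was found for $\ell=1$ in \cite{FSB} and for $\ell=2$ in \cite{HFH}. Huijse and Hagendorf \cite{HH} computed it for all $\ell$, on closed chains and on open chains with special boundary conditions, which limit the size of the two outermost clusters. Their proof shortens the chain in steps of $\ell+2$ sites by means of a double complex. Four further propositions, with a long case analysis, deal with chains of at most $2\ell+2$ sites.

The allowed configurations form a simplicial complex, and for periodic and free boundary conditions the result is also known in combinatorial topology. Taylan \cite{T} obtained it by extending the method of matching trees. Other proofs by discrete Morse theory are due to Paolini and Salvetti \cite{PS} for the free chain, and to Deshpande and Singh \cite{DS} for the closed chain. The Alexander dual complexes were analyzed by Alilooee and Faridi \cite{AF} and, for the closed chain, by Adamaszek \textit{et al.} \cite{AAFPP}, whose double suspension formula is a counterpart of cut and paste.

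Our aim is a single elementary proof for all the boundary conditions of \cite{HH}. Its main point is that the special boundary conditions should be treated first, because the closed chain is assembled from them. Section~\ref{sec:model} describes the model and the one lemma that we need. Section~\ref{sec:results} states the theorems and relates our argument to the earlier ones. The proofs are in Section~\ref{sec:proofs}.

\section{The model}
\label{sec:model}

\subsection{Definition}

\paragraph{Hilbert space.}
Fix $\ell\geq1$. A configuration of $N$ sites is a word $w$ of length $N$ in the letters $0$ (empty) and $1$ (occupied). Powers denote repetition, and a maximal string of particles is a cluster. On the open chain with special boundary conditions $(c_1,c_N)$, where $0\leq c_1,c_N\leq\ell$, a word is \textit{allowed} if
\begin{itemize}
\item it does not contain $1^{\ell+1}$ (bulk rule),
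\item it does not begin with $1^{c_1+1}$ (left rule),
\item it does not end with $1^{c_N+1}$ (right rule).
\end{itemize}
Free boundary conditions are the case $(\ell,\ell)$. On the closed chain, $w$ is allowed if $www\cdots$ obeys the bulk rule. As in \cite{HH}, the full ring is thus forbidden for every $N$. In all cases, an allowed word stays allowed when a particle is removed. The allowed words form an orthonormal basis of the Hilbert space $V_N=\bigoplus_f V_{N,f}$, where $f$ is the number of fermions.

\paragraph{Supercharge and Hamiltonian.}
The Hamiltonian is $H=QQ^\dagger+Q^\dagger Q$, and the supercharge $Q$ has the following properties:
\begin{itemize}
\item[(Q1)] $Q^2=0$.
\item[(Q2)] $Q\ket{w}$ is a linear combination of the allowed words obtained from $w$ by filling one site, and each of them has a non-zero coefficient.
\end{itemize}
In \cite{FNS,HH} the coefficients are coupling constants times fermionic signs, and the results of \cite{HH} assume that the couplings do not vanish. We prove everything for an arbitrary operator obeying (Q1) and (Q2), so we never have to keep track of signs or couplings.

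\subsection{Zero-energy states}

\paragraph{Relation to cohomology.}
Since $\langle\psi|H\ket{\psi}=\|Q\psi\|^2+\|Q^\dagger\psi\|^2$, the kernel of $H$ is the orthogonal complement of $\im Q$ in $\ker Q$. It is therefore isomorphic, grade by grade, to the cohomology $\coh_Q(V_N)=\ker Q/\im Q$ \cite{W}. The number of zero-energy states with $f$ fermions is
\begin{equation}
\dim\coh^f_Q(V_N)=\dim V_{N,f}-\rk Q|_{V_{N,f}}-\rk Q|_{V_{N,f-1}}.
\label{eq:rank}
\end{equation}
The ranks cancel in the alternating sum of these numbers. That sum is thus the Witten index $\sum_f(-1)^f\dim V_{N,f}$, which does not depend on $Q$.

\paragraph{General strategy and the single-site lemma.}
Call a site \textit{blocked} in an allowed word if it is empty and filling it gives a forbidden word. We shall repeatedly discard the words in which a chosen site is not blocked.

\begin{lemma}[Single site]
\label{lem:site}
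Let $W\subseteq V_N$ be $Q$-invariant and spanned by a set of allowed words that is closed under emptying the site $z$. Let $B$ be the span of those words of $W$ in which $z$ is blocked. Then $B$ is $Q$-invariant, and the inclusion induces $\coh_Q^f(B)\simeq\coh_Q^f(W)$ for all $f$.
\end{lemma}

\begin{proof}
A blocked site stays blocked when particles are added elsewhere, so $B$ is invariant. Write $W=B\oplus E\oplus O$, where $E$ is spanned by the words with $z$ empty but not blocked, and $O$ by those with $z$ occupied. Filling $z$ is a bijection from the words of $E$ to those of $O$. By (Q2), $Q$ followed by the projection onto $O$ therefore maps $E$ isomorphically onto $O$. Hence $Q$ is injective on $E$, and
\[
W=B\oplus(E\oplus QE).
\]
By (Q1) the second summand is invariant, and on it the kernel and the image of $Q$ both equal $QE$. It contributes no cohomology.
\end{proof}

\section{Results}
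\label{sec:results}

We prove the three theorems of \cite{HH}. Throughout, the length of the chain is written as
\[
N=n(\ell+2)+p+1,\qquad n\geq0,\quad 0\leq p\leq\ell+1.
\]

\begin{theorem}[Cut (and paste)]
\label{thm:cut}
Let $N>2\ell+2$, and impose the same boundary conditions, periodic or special, on the chains of $N$ and $N-\ell-2$ sites. Then $\coh^f_Q(V_N)\simeq\coh^{f-\ell}_Q(V_{N-\ell-2})$ for all $f$.
\end{theorem}

\begin{theorem}
\label{thm:closed}
If $p\leq\ell$, the closed chain has exactly one zero-energy state, with $f=n\ell+p$. If $p=\ell+1$, it has exactly $\ell+1$ of them, all with $f=(n+1)\ell$.
\end{theorem}

For open chains we include the case $n=0$, which is a separate proposition in \cite{HH}.

\begin{theorem}
\label{thm:open}
The open chain with boundary conditions $(c_1,c_N)$ has exactly one zero-energy state in each of the following cases, and none otherwise:
\begin{center}
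\begin{tabular}{lll}
(i$_0$) & $n=0$ and $\min(c_1,c_N)=p$, & with $f=p$;\\
(i) & $n\geq1$, $\ c_1,c_N\geq p$ and $c_1+c_N\leq\ell+p$, & with $f=n\ell+p$;\\
(ii) & $c_1,c_N<p$ and $c_1+c_N\geq p-1$, & with $f=n\ell+p-1$.
\end{tabular}
\end{center}
\end{theorem}

We shall see that these inequalities say that one explicit word is allowed and that its last empty site is blocked.

The individual steps of our argument have precedents. Lemma~\ref{lem:site} is a linear version of the element matchings of discrete Morse theory \cite{J}, and of the single-site argument in \cite[Appendix A]{HH}. That appendix handles two special cases, free chains and closed chains of length divisible by $\ell+2$, and the blocks $\pi_c$ used below appear there. Free chains are also swept from one end in \cite{T}, as are general systems of intervals in \cite{BH}. Closest to our proof are the weighted matchings built to compute the homology of Artin groups in \cite[Section 5]{PS} and \cite{P}. They contain the alternation $c\mapsto\ell-c$, and in \cite{PS} also the device of opening a cycle at an empty site.

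The simplification comes from the way these steps are combined. Once the open chain is solved for every $c_1$, the closed chain needs no combinatorial analysis of its own: a rank inequality and the Witten index suffice. They replace the Morse matchings on the cycle in \cite{T,DS}, the decompositions of the dual complex in \cite{AF,AAFPP}, and the double complex and short-chain computations in \cite{HH}. Cut and paste is then a corollary.

\section{Proofs}
\label{sec:proofs}

We first reduce an open chain to a single word, and then deduce the three theorems.

\subsection{Reduction to one configuration}

For $0\leq c\leq\ell$, the block
\[
\pi_c=0\,1^{c}\,0\,1^{\ell-c}
\]
has $\ell+2$ sites and $\ell$ particles.

\begin{proposition}
\label{prop:sweep}
Consider the open chain of $N\geq1$ sites with boundary conditions $(c_1,c_N)$, and let $\omega$ consist of the first $N$ letters of $\pi_{c_1}\pi_{c_1}\pi_{c_1}\cdots$. If $\omega$ is allowed and its last empty site is blocked, then $\coh_Q(V_N)$ is one-dimensional and represented by $\ket{\omega}$. Otherwise it vanishes.
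\end{proposition}

\begin{proof}
Write the infinite word as $01^{g_1}01^{g_2}\cdots$, so that $g_1=c_1$ and $g_{j-1}+g_j=\ell$. Let $1=z_1<\dots<z_k$ be the empty sites of $\omega$. Let $W_j$ be spanned by the allowed words that agree with $\omega$ strictly to the left of $z_j$. This set of words is closed under emptying $z_j$, and $W_1=V_N$.

Take a word $w$ of $W_j$, and let $r\geq0$ be the number of consecutive particles directly after $z_j$. If $j=1$, a particle on $z_j$ would lie in a cluster of length $1+r$ at the left end. If $j>1$, it would lie in a cluster of length $g_{j-1}+1+r$ away from the left end. So it would break the left or the bulk rule if and only if $r\geq g_j$. It could break the right rule only if $r=N-z_j$.

For $j<k$ we have $N-z_j>g_j$. Hence $z_j$ is blocked in $w$ if and only if $r\geq g_j$, that is, if and only if $w$ belongs to $W_{j+1}$. For $j=k$ we have $N-z_k\leq g_k$. Hence $z_k$ can be blocked only if $r=N-z_k$, and then $w=\omega$.

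Applying Lemma~\ref{lem:site} at $z_1,\dots,z_k$ in turn, we thus pass through $W_1,\dots,W_k$ and arrive at the span of $\ket{\omega}$ if $\omega$ is allowed with $z_k$ blocked, and at zero if not.
\end{proof}

For example, $\ell=3$, $c_1=1$ and $N=7$ give $\omega=0101101$. Its sixth site cannot be filled, so there is a zero-energy state, with four fermions, precisely when $c_N\geq1$.

\subsection{Open chains}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The word $\omega$ always obeys the left and bulk rules. The two conditions of Proposition~\ref{prop:sweep} are therefore read off from the length of the cluster at its right end, before and after the last empty site is filled:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
 & $\omega$ & allowed iff & blocked iff\\
\hline
$p\leq c_1$, $n=0$ & $01^p$ & $p\leq c_N$ & $p+1>\min(c_1,c_N)$\\
$p\leq c_1$, $n\geq1$ & $\pi_{c_1}^n\,01^p$ & $p\leq c_N$ & $\ell-c_1+1+p>c_N$\\
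$p>c_1$ & $\pi_{c_1}^n\,01^{c_1}01^{p-1-c_1}$ & $p-1-c_1\leq c_N$ & $p>c_N$
\end{tabular}
\end{center}
The three rows are the cases (i$_0$), (i) and (ii), and $f$ is the number of particles in $\omega$.
\end{proof}

For $c_N=\ell$ the conditions reduce to $p=c_1$ or $p=\ell+1$. So with boundary conditions $(c,\ell)$, the cohomology is non-zero exactly when the chain has the length of one of the words
\begin{equation}
\pi_c^{\,q}\qquad\text{or}\qquad\pi_c^{\,q}\,01^c,\qquad q\geq0,
\label{eq:free}
\end{equation}
and that word then spans it. This is also true of the chain with no sites, where the empty word is the only state and $Q=0$.

\subsection{Closed chains}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Every allowed word has a last empty site, so it is uniquely of the form $u\,01^m$ with $0\leq m\leq\ell$. Sorting by $m$ gives $V_N=U_0\oplus\dots\oplus U_\ell$, with $U_m=0$ if $m\geq N$. Adding a particle never lowers $m$. Thus $Q$ is block triangular, and its diagonal blocks $Q_m:U_m\to U_m$ square to zero. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, so \eqref{eq:rank} gives
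\begin{equation}
\dim\coh_Q^f(V_N)\leq\sum_{m=0}^{\ell}\dim\coh^f_{Q_m}(U_m).
\label{eq:bound}
\end{equation}

The word $u\,01^m$ is allowed on the ring if and only if $1^mu$ obeys the bulk rule. This says that $u$ is allowed on the open chain with boundary conditions $(\ell-m,\ell)$. The block $Q_m$ fills the sites of $u$, and obeys (Q1) and (Q2) on that chain. Appending $01^m$ to the words \eqref{eq:free} with $c=\ell-m$, we see that $\coh_{Q_m}(U_m)$ is non-zero exactly when one of the words
\[
\pi_{\ell-m}^{\,q}\,01^m\qquad\text{or}\qquad\pi_{\ell-m}^{\,q+1},\qquad q\geq0,
\]
has length $N$, and that word then spans it. The lengths are $q(\ell+2)+m+1$ and $(q+1)(\ell+2)$. If $p\leq\ell$, only $m=p$ contributes, with one state at $f=n\ell+p$. If $p=\ell+1$, each of the $\ell+1$ values of $m$ contributes one state at $f=(n+1)\ell$.

In either case both sides of \eqref{eq:bound} vanish at all grades but one. Their alternating sums over $f$ both equal the Witten index of $V_N$, so they agree at the remaining grade as well.
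\end{proof}

\subsection{Cut (and paste)}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Removing $\ell+2$ sites lowers $n$ by one and keeps $p$. By Theorems~\ref{thm:closed} and~\ref{thm:open}, this keeps the dimension of the cohomology and lowers its grade by $\ell$, provided that the conditions on $(c_1,c_N)$ in (i) and (i$_0$) agree when $n$ drops from $1$ to $0$. In that case $N>2\ell+2$ means $p\geq\ell$, and both conditions read $c_1=c_N=p=\ell$.
\end{proof}

\paragraph{Explicit form.}
The theorems are now proved, but we can also write down the isomorphism. For an open chain it deletes the first block $\pi_{c_1}$ of $\omega$. For a closed chain with $p\leq\ell$ both spaces are one-dimensional, so it is unique up to a factor. For $p=\ell+1$ it can be taken to be $\ket{\pi_c^{\,n+1}}\mapsto\ket{\pi_c^{\,n}}$, $c=0,\dots,\ell$, since these words represent bases of the two cohomologies.

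To check the last claim, note that all empty sites of these words are blocked, so $Q$ annihilates them. Suppose that $Q\ket{\psi}=0$ and that the first non-zero component of $\ket{\psi}$ lies in $U_m$. That component is annihilated by $Q_m$, so it equals $\alpha\ket{\pi_{\ell-m}^{\,n+1}}+Q_m\ket{\phi}$ for a number $\alpha$ and some $\ket{\phi}\in U_m$. Subtracting $\alpha\ket{\pi_{\ell-m}^{\,n+1}}+Q\ket{\phi}$ from $\ket{\psi}$ leaves only components with larger $m$. Repeating this shows that the $\ell+1$ words span the cohomology, whose dimension is $\ell+1$.

\end{document}
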